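\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\matQ}{\mathbb{Q}}
\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\ord}{\operatorname{ord}}

\title{Shadings, ribbon surfaces, \\ and the Kauffman bracket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carrega and Martelli have shown that the order at $q=i$ of the Kauffman bracket of a colored knotted trivalent graph in $\#_g(S^2\times S^1)$ is at least $\chi(S)-\frac r2$, where $S$ is any ribbon surface spanning the odd sublink and $r$ counts the red vertices. Their argument rests on Turaev's shadow formula and on a case analysis of the quantum $6j$-symbols.

We give a short proof of the full theorem that needs neither. It consists of shading the strands of the graph in checkerboard fashion and keeping track of the Euler characteristic of the black surface.
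\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A ribbon surface of positive Euler characteristic in $S^3$ forces the Kauffman bracket of its boundary to vanish at $q=i$, to order at least that Euler characteristic. This was discovered by Eisermann \cite{Eis}. Carrega and Martelli \cite{CM} carried the estimate over to colored trivalent graphs in the manifolds
$$M_g=\#_g(S^2\times S^1),\qquad g\geqslant 0,$$
where $M_0=S^3$. Here we derive their theorem directly from the skein relations.

\subsection{Links and knotted trivalent graphs}
Let $G\subset M_g$ be a colored framed knotted trivalent graph. Its bracket $\langle G\rangle$ is a rational function of $A=q^{\frac 12}$, and $\ord_i\langle G\rangle$ denotes its order at $q=i$, which is negative at a pole.

The \emph{odd sublink} of $G$ is the union of its edges of odd color. A vertex where the colors $a,b,c$ meet is called \emph{red} when two or three of the integers
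\begin{equation}\label{internal:eqn}
\frac{a+b-c}2,\qquad \frac{b+c-a}2,\qquad \frac{c+a-b}2
\end{equation}
are odd. The main theorem of \cite{CM} reads as follows.

\begin{teo}[Carrega--Martelli]\label{main:teo}
For every colored framed knotted trivalent graph $G\subset M_g$ with $r$ red vertices, and every ribbon surface $S$ spanning its odd sublink,
$$\ord_i\langle G\rangle\geqslant \chi(S)-\frac r2.$$
\end{teo}

The surface may be empty, disconnected, or non-orientable. We will first prove the case of links colored by $1$, which contains Eisermann's theorem and the ribbon genus bound of \cite{CM}.

\begin{teo}\label{link:teo}
Every ribbon surface $S$ in $M_g$ satisfies $\ord_i\langle\partial S\rangle\geqslant\chi(S)$.
\end{teo}

\subsection{Proofs}
The only earlier proof of Theorem \ref{main:teo} known to us is the original one, also presented in \cite[Chapter 5]{Ca}. It places $S$ inside a shadow, writes $\langle G\rangle$ as a state sum, and estimates the closed formulas for the circle, theta, and tetrahedron graphs. The tetrahedron splits into eleven parity cases, one of which requires a second-order cancellation in an alternating sum.

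Our proof starts from one observation. Shade every second strip between the strands of a Jones--Wenzl projector. Then the coefficient $[n]/[n+1]$ in Wenzl's recursion has a simple pole when the corresponding diagram raises the Euler characteristic of the black surface by one, and a simple zero when it lowers it by one. Expanding a projector therefore preserves the quantity
$$(\text{order of the coefficient})+(\text{Euler characteristic of the surface}).$$
We use this twice: to pass from graphs to links, and to move a surface off the essential spheres of $M_g$. A computation with four crossings removes the ribbon singularities. What remains is an embedded surface in a punctured $S^3$, and there the estimate is evident. The term $-\frac r2$ turns out to be the Euler characteristic of the black surface, which branches precisely at the red vertices.

Apart from the definition of the bracket, we quote only the textbook properties of the projectors listed in Section \ref{colored:subsection}. In particular we do not assume Eisermann's theorem.

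Several ingredients have a history. The induction on ribbon singularities, by expanding a four-crossing tangle until the surface is embedded, is Eisermann's \cite{Eis}: for links in $S^3$ our argument is a rearrangement of his. Simplifying a skein along a sphere is the method of Hoste and Przytycki \cite{HP, P}. Shaded projectors are also well known, see Elias \cite{El}, and Lemma \ref{JW:lemma} is essentially the two-colored Wenzl recursion with loop values $1$ and $[2]^2$. For graphs colored by $2$, a square root of the loop value at each vertex appears in the work of Fendley and Krushkal \cite{FK}. What we add is the use of the shading to control all colors, vertices, and spheres at $q=i$.

\subsection{Structure of the paper}
Section \ref{definitions:section} collects the definitions, and Section \ref{shading:section} contains the lemma on projectors. Theorems \ref{link:teo} and \ref{main:teo} are proved in Sections \ref{links:section} and \ref{graphs:section}. In Section \ref{question:section} the same construction answers a question from \cite{CM}.

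\section{Ribbon surfaces and the Kauffman bracket}\label{definitions:section}
We fix the conventions, which agree with those of \cite{CM}.

\subsection{Ribbon surfaces}
A \emph{ribbon surface} $S$ in a $3$-manifold $M$ is an immersed compact surface without closed components whose self-intersections are disjoint \emph{ribbon singularities}. Such a singularity is an arc of transverse double points with two preimages in the abstract surface: a properly embedded arc and an interior arc. By $\chi(S)$ we mean the Euler characteristic of the abstract surface. This is the three-dimensional form of the definition; the equivalent four-dimensional form asks for a surface in $M\times[0,1]$ with boundary in $M\times 0$ and no maxima.

\subsection{Kauffman bracket}
Set
$$q=A^2,\qquad [n]=\frac{q^n-q^{-n}}{q-q^{-1}},\qquad \delta=-[2]=-A^2-A^{-2}.$$
For $f\in\matQ(A)$ let $\ord_i f$ be the order of $f$ at $A=e^{\pi i/4}$, with $\ord_i 0=+\infty$. Orders add under products, and the order of a sum is at least the least order of its terms. For $n\geqslant 1$ we have
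\begin{equation}\label{integers:eqn}
\ord_i[n]=\begin{cases}0&\text{for $n$ odd,}\\ 1&\text{for $n$ even.}\end{cases}
\end{equation}

The \emph{skein space} $K(M)$ of an oriented $3$-manifold is spanned over $\matQ(A)$ by the framed links in $M$, subject to the Kauffman relations: a crossing is the sum of its two smoothings with coefficients $A$ and $A^{-1}$, and a split $0$-framed unknot is a factor $\delta$. By \cite{HP, P} the empty link is a basis of $K(M_g)$. The \emph{bracket} of $x\in K(M_g)$ is defined by $x=\langle x\rangle\,\emptyset$. For a link contained in a ball it is the usual Laurent polynomial.

\subsection{Colored graphs}\label{colored:subsection}
Let $1_n$ be the diagram formed by $n$ vertical strands in a square. Let $e_k$ be obtained from it by replacing the strands $k$ and $k+1$ with a cap and a cup. Diagrams are multiplied by stacking. The \emph{Jones--Wenzl projectors} are given by $f_0=1_0$, $f_1=1_1$, and
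\begin{equation}\label{Wenzl:eqn}
f_{n+1}=f_n+\frac{[n]}{[n+1]}\,f_n\,e_n\,f_n,
\end{equation}
where each $f_n$ is completed by one more strand on its right.

A knotted trivalent graph $G$ may have circle components, which we count as edges. A \emph{framing} is an oriented surface $F$ thickening $G$. A \emph{coloring} gives each edge a non-negative integer, so that the numbers (\ref{internal:eqn}) are non-negative integers at all vertices. Draw $n$ parallel strands in $F$ along each edge of color $n$, and join them at each vertex by disjoint arcs, whose numbers between the three pairs of edges are (\ref{internal:eqn}). We call the resulting link $C\subset F$ the \emph{cable} of $G$. The skein of $G$ is obtained from $C$ by inserting $f_n$ on each edge of color $n$.

We use three standard properties, for which see \cite[Chapters 13 and 14]{L}.
\begin{enumerate}
\item[(P1)] The projector $f_n$ is invariant under the horizontal and vertical reflections of the square. So it does not matter which way it is inserted.
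\item[(P2)] A full twist of an edge, or a half twist of the three edges at a vertex, multiplies the skein by a monomial $\pm A^k$.
\item[(P3)] A small $0$-framed circle around the $n$ strands leaving $f_n$ multiplies the skein by $-q^{n+1}-q^{-n-1}$.
\end{enumerate}
Any two framings are related by the twists in (P2). Hence $\ord_i\langle G\rangle$ is independent of the framing, and we may choose one as we please. In local identities the framing is the blackboard one in the picture, and is the same for all terms outside it.

\section{Shadings}\label{shading:section}
We explain how planar diagrams modify a surface, and then expand the projectors.

\subsection{Black surfaces}\label{black:subsection}
Let $Q$ be a square whose boundary is divided by a positive even number of points into arcs, alternately black and white. A \emph{planar diagram} is a properly embedded $1$-manifold $D\subset Q$ with these endpoints; it may contain circles. The colors extend uniquely to a checkerboard shading of $Q\setminus D$. The closure of the black regions is the \emph{black surface} $B(D)$.

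Suppose that a ribbon surface $S$ meets a ball $Q\times[-1,1]$ exactly in $B(D_0)\times 0$, with no singularity there. Replacing $B(D_0)$ by $B(D)$ gives a ribbon surface $S_D$ with the same singularities. It has no closed components, because every black region touches $D$. Its boundary is $\partial S$ with $D_0$ replaced by $D$, and
\begin{equation}\label{replace:eqn}
\chi(S_D)=\chi(S)+\chi(B(D))-\chi(B(D_0)).
\end{equation}

\subsection{Projectors}
For diagrams with $n$ endpoints at the top and $n$ at the bottom, we always take the left side of $Q$ to be white. We set
$$w(D)=\chi(B(D))-\chi(B(1_n)),$$
so that for $D_0=1_n$ equation (\ref{replace:eqn}) becomes $\chi(S_D)=\chi(S)+w(D)$. See Fig.~\ref{shading:fig}.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=.55]
\begin{scope}
\fill[black!25] (1,0) rectangle (2,3);
\fill[black!25] (3,0) rectangle (4,3);
\draw[thick] (1,0)--(1,3) (2,0)--(2,3) (3,0)--(3,3);
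\draw[dotted] (0,0) rectangle (4,3);
\node at (2,-.8) {$w(1_3)=0$};
\end{scope}
\begin{scope}[xshift=6cm]
\fill[black!25] (1,0) arc (180:0:.5) -- cycle;
\fill[black!25] (1,3) arc (180:360:.5) -- cycle;
\fill[black!25] (3,0) rectangle (4,3);
\draw[thick] (1,0) arc (180:0:.5) (1,3) arc (180:360:.5) (3,0)--(3,3);
\draw[dotted] (0,0) rectangle (4,3);
\node at (2,-.8) {$w(e_1)=1$};
\end{scope}
\begin{scope}[xshift=12cm]
\fill[black!25] (1,0)--(2,0) arc (180:0:.5) --(4,0)--(4,3)--(3,3) arc (360:180:.5) --(1,3)--cycle;
\draw[thick] (1,0)--(1,3) (2,0) arc (180:0:.5) (2,3) arc (180:360:.5);
\draw[dotted] (0,0) rectangle (4,3);
\node at (2,-.8) {$w(e_2)=-1$};
\end{scope}
\end{tikzpicture}
\caption{The diagram $e_k$ cuts a black strip when $k$ is odd, and joins two black strips when $k$ is even.}
\label{shading:fig}
\end{center}
\end{figure}

\begin{lemma}\label{JW:lemma}
For every $n\geqslant 1$ there is a finite expansion
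$$f_n=1_n+\sum_j c_jD_j,\qquad \ord_i c_j+w(D_j)=0,$$
in which each $D_j$ is a non-empty product of diagrams $e_k$.
\end{lemma}
\begin{proof}
We keep any circles that appear in products. Stacking two diagrams glues their black surfaces along $\lceil n/2\rceil=\chi(B(1_n))$ arcs, so
$$w(DD')=w(D)+w(D').$$
Number the strips of $1_n$ from $0$ to $n$; the black ones are the odd ones. The diagram $e_k$ cuts strip $k$ in two and joins strips $k-1$ and $k+1$. Thus $w(e_k)=(-1)^{k+1}$, whatever the number of strands. On the other hand $[k]/[k+1]$ has order $(-1)^k$ by (\ref{integers:eqn}).

Now expand (\ref{Wenzl:eqn}) completely. The empty product occurs once, and the coefficient of any product consists of one factor $[k]/[k+1]$ for each of its factors $e_k$.
\end{proof}

\section{Links}\label{links:section}
We prove Theorem \ref{link:teo}, first for embedded surfaces and then in general.

\subsection{Spheres}
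The following fact is well known.

\begin{lemma}\label{sphere:lemma}
A skein is zero if it meets an embedded sphere only in the $n\geqslant 1$ parallel strands leaving a projector $f_n$, each crossing the sphere once.
\end{lemma}
\begin{proof}
Add a circle on the sphere around the strands. By (P3) this multiplies the skein by $-q^{n+1}-q^{-n-1}$. The circle bounds a disc on its other side, so it also multiplies the skein by $\delta=-q-q^{-1}$. The two factors are different.
\end{proof}

\subsection{Embedded surfaces}
Fix a union $\Sigma\subset M_g$ of $g$ disjoint spheres whose complement is $S^3$ minus $2g$ balls.

\begin{prop}\label{embedded:prop}
Theorem \ref{link:teo} holds when $S$ is embedded.
\end{prop}
\begin{proof}
Since $S$ has no closed components, it shrinks by isotopy to a thin neighborhood in $S$ of a graph, which we make transverse to $\Sigma$. So we may assume that $S$ meets $\Sigma$ transversely in arcs only. We argue by induction on the number of these arcs.

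Suppose there are none. Every link in $M_g\setminus\Sigma$ can be isotoped into a ball, so its bracket is a Laurent polynomial. If $d$ components of $S$ are discs, their boundaries are split unknots, and each contributes a factor $\delta$. The other components have $\chi\leqslant 0$. Therefore
$$\ord_i\langle\partial S\rangle\geqslant d\geqslant\chi(S).$$

Suppose now that a sphere $\Sigma_1\subset\Sigma$ contains $m\geqslant 1$ of the arcs. Choose an embedded arc $\alpha\subset\Sigma_1$ containing all of them in its interior. In a thin product neighborhood $\Sigma_1\times[-1,1]$, the surface $S$ is the black surface of $1_{2m}$ in the square $\alpha\times[-1,1]$. Inserting $f_{2m}$ in this square gives zero by Lemma \ref{sphere:lemma}. By Lemma \ref{JW:lemma}, this means that
$$\langle\partial S\rangle=-\sum_j c_j\langle\partial S_{D_j}\rangle,\qquad \ord_i c_j+\chi(S_{D_j})=\chi(S).$$
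Each $D_j$ has a factor $e_k$. Draw $D_j$ so that the line $\alpha\times 0$ passes between the cap and the cup of that factor. The line then crosses $2m-2$ strands and has white ends, so the embedded surface $S_{D_j}$ meets $\Sigma_1$ in exactly $m-1$ arcs. Nothing changes at the other spheres. By induction, each term on the right has order at least $\chi(S)$.
\end{proof}

\subsection{Ribbon singularities}
We need a local model. Given a singularity of $S$, take a properly embedded arc in the abstract surface that crosses its interior preimage once and meets no other singular preimage. Such an arc exists: after cutting along all the proper preimages, every piece still contains part of $\partial S$, and the interior preimages do not disconnect it. A regular neighborhood of the union of this arc and the singularity is a cube $[-2,2]^3$, in which $S$ consists of the two strips
$$\big\{|x|\leqslant 1,\ z=0\big\}\qquad\text{and}\qquad\big\{|y|\leqslant 1,\ z=\sin\tfrac{\pi x}2\big\}.$$

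The four ends of the strips lie on the boundary of $Q=[-2,2]^2\times 0$, and we take them as its black arcs. The link $\partial S$ projects to the lines $x=\pm1$ and $y=\pm1$ in $Q$, with four crossings and four black \emph{arms} as in Fig.~\ref{singularity:fig}-(left). For a planar diagram $D$ in $Q$, let $S_D$ be obtained by replacing the two strips with $B(D)$. As in Section \ref{black:subsection} it is a ribbon surface. It has one singularity fewer than $S$, and
\begin{equation}\label{singular:eqn}
\chi(S_D)=\chi(S)+\chi(B(D))-2.
\end{equation}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=.55]
\begin{scope}
\fill[black!25] (1,-1) rectangle (2,1);
\fill[black!25] (-2,-1) rectangle (-1,1);
\fill[black!25] (-1,1) rectangle (1,2);
\fill[black!25] (-1,-2) rectangle (1,-1);
\draw[thick] (-1,-2)--(-1,2) (1,-2)--(1,-1.2) (1,-.8)--(1,.8) (1,1.2)--(1,2);
\draw[thick] (-2,1)--(-1.2,1) (-.8,1)--(2,1) (-2,-1)--(-1.2,-1) (-.8,-1)--(2,-1);
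\draw[dotted] (-2,-2) rectangle (2,2);
\end{scope}
\foreach \s in {6,12}{
\begin{scope}[shift={(\s,0)}]
\fill[black!25] (2,1) arc (270:180:1) -- (-1,2) arc (360:270:1) -- (-2,-1) arc (90:0:1) -- (1,-2) arc (180:90:1) -- cycle;
\draw[thick] (2,1) arc (270:180:1) (-1,2) arc (360:270:1) (-2,-1) arc (90:0:1) (1,-2) arc (180:90:1);
\draw[dotted] (-2,-2) rectangle (2,2);
\end{scope}}
\filldraw[thick,fill=white] (12,0) circle (.7);
\end{tikzpicture}
\caption{The boundary of $S$ near a singularity (left), the diagram $X$ given by any three bridges (center), and the diagram given by four bridges (right).}
\label{singularity:fig}
\end{center}
\end{figure}

\begin{proof}[Proof of Theorem \ref{link:teo}]
We use induction on the number of singularities, starting from Proposition \ref{embedded:prop}. Pick a singularity and smooth its four crossings in all sixteen ways.

At each crossing, one smoothing joins the two adjacent arms by a \emph{bridge}, and the other keeps them apart. A state $D$ with $k$ bridges has $\chi(B(D))=4-k$. So the states with $k\leqslant 2$ have $\chi(S_D)\geqslant\chi(S)$ by (\ref{singular:eqn}). Their coefficients are powers of $A$, and by induction they contribute terms of order at least $\chi(S)$.

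The four states with $k=3$ are all isotopic to the diagram $X$ in Fig.~\ref{singularity:fig}, which has $\chi(S_X)=\chi(S)-1$. The state with $k=4$ is $X$ together with a circle. Let $u_j=A^{\pm1}$ be the coefficient of the bridge at the $j$-th crossing. The reflection $y\mapsto -y$ preserves the model and the shading, and reverses the orientation of the cube. Hence two of the $u_j$ equal $A$ and two equal $A^{-1}$. These five states together contribute
\begin{align*}
u_1u_2u_3u_4\Big(\delta+\sum_{j=1}^4u_j^{-2}\Big)\langle\partial S_X\rangle
&=(\delta+2A^2+2A^{-2})\langle\partial S_X\rangle\\
&=-\delta\,\langle\partial S_X\rangle.
\end{align*}
By induction this has order at least $1+\chi(S_X)=\chi(S)$.
\end{proof}

\section{Knotted trivalent graphs}\label{graphs:section}
We enlarge $S$ to a ribbon surface spanning the cable of $G$, and deduce Theorem \ref{main:teo}. Throughout this section $L=\partial S$ is the odd sublink of $G$.

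\subsection{A framing adapted to the surface}\label{framing:subsection}
Every vertex on $L$ has exactly one even edge. After an isotopy of $G$ preserving $L$, these vertices avoid the singularities of $S$, and their even edges leave $L$ in the direction opposite to $S$. By general position, $G\setminus L$ meets $S$ transversely in finitely many points, none of which is a vertex of $G$ or a singular point of $S$.

Prolong $S$ beyond its boundary by a thin collar, which is a union of annuli. Add to this collar a small disc at each vertex outside $L$ and a thin band along each even edge, with a half twist wherever orientability requires one. We obtain an embedded oriented surface $F$. Once $G$ is pushed into its interior, $F$ is a framing of $G$, and by (P2) we may use it to compute $\ord_i\langle G\rangle$. It has two properties:
\begin{itemize}
\item $L$ is a union of components of $\partial F$, along which $F$ prolongs $S$;
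\item $F$ crosses the interior of $S$ transversely in finitely many arcs, each running across the band of an edge from side to side.
\end{itemize}

\subsection{Red vertices}
Let $C$ be the cable of $G$, drawn in the interior of $F$.

\begin{lemma}\label{red:lemma}
There is a subsurface $W\subset F$ with $\partial W=C\cup L$ and $\chi(W)=-\frac r2$.
\end{lemma}
\begin{proof}
The curves $C\cup L$ run along every edge an even number of times. So they are zero in $H_1(F;\matZ_2)$ and bound a subsurface $W$. Paint $W$ black and the rest of $F$ white. The color changes across $C$; it is black along $L$ and white along $\partial F\setminus L$.

Cut $F$ across each edge. The disc containing a vertex is divided by $C$ into strips, which meet the cuts in two arcs, and one \emph{central} region, which meets them in three. A circle component of $G$ yields only strips. All these regions are discs, and the arcs are glued in pairs. Hence a black strip contributes $1-\frac 22=0$ to $\chi(W)$, and a black central region contributes $1-\frac 32=-\frac 12$.

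It remains to see that the central region is black exactly at the red vertices. The disc around a vertex has three sides in $\partial F$, and the numbers of strands separating them from the central region are the integers (\ref{internal:eqn}). At most one side lies in $L$, so at least two sides are white. Thus at least two of the integers are odd if the central region is black, and at least two are even if it is white.
\end{proof}

\subsection{Main theorem}
We now put the pieces together.

\begin{proof}[Proof of Theorem \ref{main:teo}]
Glue $S$ and $W$ along $L$. The result $T$ is a ribbon surface. Indeed, where a black strip crosses the interior of $S$ it creates a ribbon singularity, or lengthens an old one if the strip is adjacent to $L$. There are no closed components, since a strip adjacent to $L$ has a strand of $C$ on its other side. By Lemma \ref{red:lemma},
$$\partial T=C,\qquad \chi(T)=\chi(S)-\frac r2.$$

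On each edge of color $n\geqslant 1$ choose a square spanning the width of the band and missing the interior of $S$. At least one of its two sides in $\partial F$ is white, and by (P1) we may take that side as the left one. In a thin ball over this square, $T$ is the black surface of $1_n$.

Insert the projectors in these squares and expand them by Lemma \ref{JW:lemma}. By (\ref{replace:eqn}) we get ribbon surfaces $T_j$ and coefficients $a_j$ with
\begin{equation}\label{expansion:eqn}
\langle G\rangle=\sum_j a_j\langle\partial T_j\rangle,\qquad \ord_i a_j+\chi(T_j)=\chi(S)-\frac r2.
\end{equation}
By Theorem \ref{link:teo}, every term has order at least $\chi(S)-\frac r2$.
\end{proof}

\subsection{Examples}
The estimate for the planar tetrahedron, on which the proof in \cite{CM} depends, is a special case of Theorem \ref{main:teo}. Here is the first instance of its most delicate parity case.

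\begin{example}
Let $G\subset S^3$ be the planar tetrahedron with all colors equal to $2$. Then $L$ is empty, $r=4$, and $W$ is a planar thickening of $G$. As $f_2=1_2-\delta^{-1}e_1$, a term of (\ref{expansion:eqn}) is obtained by cutting some number $s$ of the six bands. It has coefficient $(-\delta)^{-s}$, and its surface is planar with Euler characteristic $s-2$. So each term has order at least $-2$, and no cancellation is needed.

The order is exactly $-2$ when the uncut edges form a forest. There are $1,6,15,16$ forests with $0,1,2,3$ edges, so the leading term of $\langle G\rangle$ is
$$(1-6+15-16)\,\delta^{-2}=-6\,\delta^{-2}.$$
This agrees with the value computed in \cite{CM}, which can be written as $(\delta^2-1)(\delta^2-2)(\delta^2-3)/\delta^2$.
\end{example}

\section{A question on knots in $S^3$}\label{question:section}
Carrega and Martelli ask in \cite[Section 7.1]{CM} whether some $G\subset S^3$ whose odd sublink is a knot satisfies $\ord_i\langle G\rangle+\frac r2\leqslant 0$. Such a graph would show that the knot is not ribbon. They also mention that there may be none, and our expansion confirms this.

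\begin{prop}
If a colored framed knotted trivalent graph $G\subset S^3$ has $r$ red vertices and non-empty odd sublink, then
$$\ord_i\langle G\rangle\geqslant 1-\frac r2.$$
\end{prop}
\begin{proof}
Let $S$ be a Seifert surface for the odd sublink $L$. The surfaces in (\ref{expansion:eqn}) have the form $T_j=S\cup W_j$, where $W_j\subset F$ is embedded and
$$\partial W_j=\partial T_j\cup L,\qquad \ord_i a_j+\chi(W_j)=-\frac r2.$$
A component of $W_j$ that meets $L$ also meets $\partial T_j$, so it is not a disc. Such a component exists because $L\neq\emptyset$. Therefore, if $W_j$ has $d$ disc components, $\partial T_j$ is the split union of $d$ unknots and a non-empty link. The bracket of a non-empty link in $S^3$ is a Laurent polynomial divisible by $\delta$. Hence
$$\ord_i\langle\partial T_j\rangle\geqslant d+1\geqslant\chi(W_j)+1,$$
and every term of (\ref{expansion:eqn}) has order at least $1-\frac r2$.
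\end{proof}

\end{document}
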